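# Approximately Optimal Tournaments With and Without Slow Drain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the auction of Anderlini and Kim (2024b), in which $N$ weak bidders make binding bids for the right to meet a strong bidder in a second-price contest. They show that it is approximately optimal when the weak bidders are symmetric, the strong bidder's value converges to an atom, and probability drains away from low values slowly.

We give necessary and sufficient conditions for approximate optimality. They cover any joint distribution of weak values, any information that the weak bidders have about each other, all equilibria, and limits other than atoms. In the symmetric model slow drain turns out to be necessary. We compute the limit revenue when it fails, and we bound the revenue shortfall from both sides with sharp constants.

We then dispense with slow drain. When the weak bidders also bid a commission, paid as a chance of receiving the object, a tournament with no parameters is approximately optimal in every equilibrium, however the atom is approached. Even the atom is not needed. It is enough that two weak bidders with positive values can forecast the strong bidder's value.

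**Keywords:** Strong Bidder, Tournament Auction, Detail Free Design.

**JEL Classification:** C72, D44, D82.

## 1. Introduction

A seller with one strong bidder and several weak ones does poorly with the second price auction (henceforth SA) of Vickrey (1961), since the price is set by the weak. The optimal auction (henceforth OA) of Myerson (1981) does much better, but it must be tuned to the distribution of the strong bidder's value.

Anderlini and Kim (2024b, henceforth AK) study a "tournament" auction (henceforth TA) that needs no tuning. Bidders $1,\dots,N$ submit sealed and binding bids. The highest of them, whom we call the *finalist*, meets the strong bidder $N+1$ in a second-price contest.

Their main result (AK, Proposition 6) takes weak bidders with i.i.d. values who play a symmetric equilibrium, and lets the value of $N+1$ converge to an atom $k$ above all weak values. It says that revenue converges to $k$, as that of the OA does, provided that what is left of the distribution below $k$ concentrates near zero. Following them, we call this proviso "slow drain."

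One would like the same conclusion without slow drain, and without restrictions on the weak bidders or on the equilibrium. For the TA this is false, and our first main result (Proposition 4) says exactly what is true. Our second (Propositions 8 and 9) is that the desired statement does hold once each weak bid carries one more number. The new tournament uses no information about any distribution. As in the TA, bidder $N+1$ has a dominant strategy, only the bidder who takes the object pays, and no bidder receives money.

## 2. A Misplaced Bump

An example shows how much rests on slow drain. Let the weak values be i.i.d. with distribution $F$, which has a continuous positive density on $[0,\bar v]$. Write $v_{q:N}$ for the $q$-th highest of them.

Fix $\bar v<k<\bar w$ and $\theta\in[0,\bar v]$. Let the value $w_l$ of $N+1$ have density on $[0,\bar w]$ proportional to

$$
e^{-l(c-k)^2}+\frac1l\,e^{-l(c-\theta)^2}. \tag{1}
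$$

There is a large bump at $k$ and a vanishing one at $\theta$. For every $\theta$, $w_l$ converges in distribution to $k$.

**Proposition 1 (Misplaced Bump).** *Along any sequence of symmetric equilibria, the expected revenue of the TA converges to*

$$
E\big[v_{1:N}\,\mathbf 1\{v_{1:N}\le\theta\}\big]+k\Pr[v_{1:N}>\theta]. \tag{2}
$$

As $\theta$ moves from $0$ to $\bar v$, this limit takes every value between $k$ and $E[v_{1:N}]$, which is the limit revenue of the SA. Only $\theta=0$ satisfies slow drain.

A weak bidder cares only about the rare event in which he beats $N+1$. If he bids between $\theta$ and $k$, he expects to pay about $\theta$ in that event. Types above $\theta$ find this attractive and compete their bids up to $k$. Types below $\theta$ do not, and bid roughly their values. The seller's revenue thus hinges on the location of a bump whose probability tends to zero.

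## 3. Outline

Section 4 discusses earlier work and Section 5 sets up the model. Section 6 bounds the winning bid and the revenue of the OA. Section 7 characterizes the approximate optimality of the TA. Section 8 measures what is lost in the symmetric model when the drain is not slow.

Section 9 introduces commissions and removes the condition on the drain. Section 10 replaces the atom with forecasts and concludes. Proofs are in the Appendix, whose items carry the prefix "A."

## 4. Relation to the Literature

The closest work is AK, which builds on Anderlini and Kim (2024a). We use their existence and overbidding results, restated in Section 5. To our knowledge, the hypotheses of their main result have not since been weakened. They note informally (AK, Section 9) that the seller can do without slow drain by resetting the bid of $N+1$ to zero with probability $1-p$. This needs a $p$ with $pk>\bar v$, and yields $pk$ rather than $k$. They also suggest (AK, Section 10) that the seller may profit from attracting weak but well informed bidders. Our Sections 9 and 10 develop these two ideas.

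Our treatment of general information structures borrows from Bergemann, Brooks and Morris (2017). They bound the winning bid in a first price auction (henceforth FA) by means of uniform upward deviations. We use deviations of the same kind, and Lemma A.1 is in essence their bound for two bidders. What makes their method available is that the TA resembles an FA in the price that the finalist expects to pay.

An uninformed seller can exploit what bidders know about each other in many ways. Caillaud and Robert (2005) implement the OA when the distributions are common knowledge among the bidders. Azar, Chen and Micali (2012) and Chen, Li and Li (2017) ask bidders to report distributions, and use monetary rewards to give them strict incentives. Crémer and McLean (1988) extract the full surplus with side bets that are tuned to the prior.

If bidders may collect money, the seller can also auction off the right to sell to $N+1$. This is the logic of franchise bidding (Loeb and Magat, 1979) and of dealing exclusively with resellers (Bose and Deltas, 2007). Our commission tournament follows that logic, but pays the intermediary in kind. Its first stage is a scoring auction, which we reduce to an FA as in Che (1993). Its second stage gives $N+1$ a right of first refusal, as in Burguet and Perry (2009).

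## 5. Model

### 5.1 Baseline Model

There is one object, $N\ge2$ weak bidders, and a strong bidder $N+1$. The nonnegative values $(v_1,\dots,v_N)$ have an arbitrary bounded joint distribution, which is held fixed. Let $\bar v>0$ be the largest point in the support of $v_{1:N}$. Let $\underline v$ be the smallest point in the support of $v_{2:N}$.

Each weak bidder observes a signal. It contains his own value and a private randomization device, and it may contain anything else about the values and signals of the other weak bidders. We call the joint distribution of these signals an *information structure*.

Bidder $N+1$ observes only his value $w$, which is independent of the weak bidders' signals. Its distribution $G$ is continuous and strictly increasing on $[0,\bar w]$, with $G(0)=0$, $G(\bar w)=1$ and $E[w]\ge\bar v$.

As in AK, bidder $N+1$ uses his weakly dominant strategy and bids $w$. An *equilibrium* is any Bayesian Nash equilibrium among the weak bidders. First-stage ties are broken by a lottery among the tied bidders. We write $I$ for the finalist and $B$ for his bid.

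Let $\Phi(c)=E[w\mid w\le c]$, with $\Phi(0)=0$. This function is continuous and strictly increasing on $[0,\bar w]$, and constant thereafter. A finalist with value $v$ and bid $b$ expects

$$
u(v,b)=\int_0^b(v-\xi)\,dG(\xi)=G(b)\,[v-\Phi(b)]. \tag{3}
$$

This is strictly increasing in $b$ on $[0,v]$ and strictly decreasing on $[v,\bar w]$. Realized revenue is $\min\{B,w\}$, so expected revenue $R^{TA}$ satisfies

$$
E[w]-R^{TA}=\int_0^{\bar w}\Pr[B\le c]\,[1-G(c)]\,dc. \tag{4}
$$

We write $\underline R$ and $\overline R$ for the infimum and supremum of $R^{TA}$ over all information structures and equilibria.

The *symmetric model* is the special case studied by AK. The weak values are i.i.d. with distribution $F$ and continuous density $f$ on $[0,\bar v]$, where $0<f_-\le f\le f_+$. Each weak bidder observes only his value, and $G$ has a positive, continuously differentiable density $g$ on $[0,\bar w]$. A *symmetric equilibrium* is a common bidding function $b(\cdot)$ that is optimal for every type. AK (Propositions 2 and 3) prove that one exists, and that any such function is strictly increasing and satisfies $b(v)>v$ for $v>0$.

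### 5.2 Convergence

We consider distributions $G_l$ on $[0,\bar w]$, each as above, and index other objects by $l$ accordingly. The information structure may vary with $l$. We assume that

$$
G_l\to G_\infty \text{ weakly},\qquad k\equiv\min\operatorname{supp}G_\infty>\bar v. \tag{5}
$$

AK take $G_\infty$ to be an atom at $k$. They show that their slow drain condition is equivalent to

$$
\lim_{l\to\infty}\Phi_l(c)=0\qquad\forall\,c\in(0,k). \tag{6}
$$

Two other conditions will matter. The first, which we call *rivalry*, is

$$
\lim_{l\to\infty}\Pr[v_{2:N}\le\Phi_l(c)]=0\qquad\forall\,c\in(0,k). \tag{7}
$$

It says that, with probability tending to one, at least two weak bidders would profit from being the finalist with a bid of $c$. The second, which we call *floor pricing*, is

$$
(r-\bar v)\,[1-G_\infty(r)]\le k-\bar v\qquad\forall\,r\ge k. \tag{8}
$$

It says that $k$ is the best price to post for a seller whose outside option is $\bar v$. It holds for an atom. It also holds, for instance, for the uniform distribution on $[k,K]$ when $K\le 2k-\bar v$.

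## 6. Preliminary Results

It helps to measure a bid $b$ by the expected price $\Phi(b)$ that goes with it. By (3), the TA then looks like an FA in which higher bids have an extra benefit, since they raise $G(b)$. Any argument that pushes bids up in an FA should therefore apply here too.

**Proposition 2 (Winning Bid).** *In any equilibrium under any information structure, $\Phi(B)\le v_{1:N}$ almost surely, and*

$$
\Pr[\Phi(B)\le x]\le4\Pr[v_{2:N}\le2x-\underline v]\qquad\forall\,x\ge0. \tag{9}
$$

*When the weak bidders observe each other's values, there is an equilibrium with $B=\max\{v_{1:N},\Phi^{-1}(v_{2:N})\}$.*

Together with (4), this brackets the worst case for every $G$:

$$
\begin{aligned}
\int_{\bar v}^{\bar w}\Pr[v_{2:N}\le\Phi(c)]\,[1-G(c)]\,dc\;&\le\;E[w]-\underline R\\
&\le\;4\int_0^{\bar w}\Pr[v_{2:N}\le2\Phi(c)-\underline v]\,[1-G(c)]\,dc.
\end{aligned} \tag{10}
$$

Our benchmark $R^{OA}$ is the supremum of expected revenue over all mechanisms with voluntary participation, for a seller who knows all distributions. It may depend on the information structure. The next statement holds whichever one is used.

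**Proposition 3 (Optimal Auction Revenue).** *For every $G$,*

$$
R^{OA}\le\bar v+\max_r\,(r-\bar v)\,[1-G(r)]. \tag{11}
$$

*Under (5), $R_l^{OA}\to k$ if (8) holds, and $\liminf_l R_l^{OA}>k$ if it fails.*

## 7. Approximate Optimality of the Tournament Auction

We can now state our first main result.

**Proposition 4 (Tournament Auction Revenue).** *Assume (5). Then:*

1. *$\limsup_l\overline R_l\le k$.*
2. *$\underline R_l\to k$ if and only if rivalry (7) holds.*
3. *$R_l^{OA}-\underline R_l\to0$ if and only if both rivalry (7) and floor pricing (8) hold.*
4. *If $0$ is in the support of $v_{1:N}$ and slow drain (6) fails, then $\liminf_l\overline R_l<k$.*

In the symmetric model, (7) is equivalent to (6), and an atom satisfies (8). So the main result of AK is a special case. By part 4 their condition is also necessary: without it, no choice of equilibria has revenue converging to $k$.

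Symmetry, independence among the weak bidders, smoothness, the choice of equilibrium and the atom can all be given up. Slow drain itself can be weakened when weak values are bounded away from zero. In that case (7) holds whenever $\limsup_l\Phi_l(c)<\underline v$ for each $c<k$, so the bump in (1) does no harm if $\theta<\underline v$.

## 8. The Cost of a Fast Drain

In the symmetric model we can be more precise. We begin with a bound that involves no limit. Define

$$
L=\int_0^{\bar w}F(\Phi(c))^N\,[1-G(c)]\,dc,\qquad C=\frac{N}{N-1}\,\frac{f_+}{f_-}.
$$

**Proposition 5 (Shortfall).** *In the symmetric model, for every $G$ and every symmetric equilibrium,*

$$
L\;\le\;E[w]-R^{TA}\;\le\;C^N L. \tag{12}
$$

*For no $F$ can the constant $1$ in the lower bound be raised. For uniform $F$ the constant $C^N=(N/(N-1))^N\le4$ cannot be lowered.*

This gives the exact order of the shortfall along any sequence. Where $\Phi$ is small, $F(\Phi)^N$ is of order $\Phi^N$, while the probabilities in (10) are of order $\Phi^{N-1}$. In this sense the worst information structure costs the seller one weak bidder.

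Next we find the limit revenue with no assumption on the drain. Suppose that $\Phi_l$ converges almost everywhere on $(0,k)$ to a nondecreasing function $\Psi$. By Helly's selection theorem, this is always true along a subsequence. For $y\in[0,\bar v]$, let
$$\beta(y)=\inf\{c\in(0,k):\Psi(c)>y\},$$
with $\beta(y)=k$ if the set is empty.

**Proposition 6 (Limit Revenue).** *In the symmetric model, assume (5) and let $\Psi$ and $\beta$ be as above. There is exactly one continuous nondecreasing function $\nu$ on $[0,\bar v]$ such that:*

*(a) $y\le\nu(y)\le\min\{\beta(y),Cy,\bar v\}$ for all $y$;*

*(b) $\nu(y)>y$ for almost every $y$ with $\beta(y)>y$;*

*(c) on the set where $y<\nu(y)<\bar v$, the function $\nu$ is locally absolutely continuous and, almost everywhere,*

$$
(N-1)\frac{f(\nu(y))}{F(\nu(y))}\,\nu'(y)=\frac1{\nu(y)-y}-\frac1{\beta(y)-y}. \tag{13}
$$

*Set $\nu(y)=\bar v$ for $y>\bar v$. Along any sequence of symmetric equilibria,*

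$$
\lim_{l\to\infty}R_l^{TA}=\int_0^k\big[1-F(\nu(\Psi(c)))^N\big]\,dc. \tag{14}
$$

Here $\nu(y)$ is the type whose bid carries the expected price $y$. Without its last term, (13) would be the equation for the inverse bidding function in an FA. Slow drain is the case $\Psi\equiv0$, where (14) equals $k$. The example of Section 2 is the case $\Psi(c)=\min\{c,\theta\}$.

## 9. Letting the Bidders Choose the Intervention

The intervention in AK gives the finalist the object for free with a fixed probability $1-p$. This keeps the weak bidders interested, but it costs a fixed share of revenue. We let the weak bidders compete over $p$ instead.

In the *commission tournament* (henceforth CT), each weak bidder submits a price $b_i>0$ and a probability $p_i\in[0,1]$. His *score* is $s_i=p_ib_i$, and the highest score determines the finalist. If the finalist submitted $(b,p)$, then:

- With probability $1-p$ he receives the object for free. This is his commission.
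- With probability $p$ the object is sold at price $b$. It goes to $N+1$ if his bid is at least $b$, and to the finalist otherwise.

Bidding $w$ remains weakly dominant for $N+1$, and we assume that he does so.

Unlike in the TA, a finalist who outbids $N+1$ pays his own price. This stops him from inflating $b$ to pay for a large commission. It also makes expected revenue $R^{CT}$ equal to $E[S]$, where $S$ is the highest score.

For $v>0$ define

$$
h(v,b)=\frac{1-G(b)}{b}+\frac{G(b)}{v},\qquad\sigma(v)=\frac1{\min_{b>0}h(v,b)}, \tag{15}
$$

and set $\sigma(0)=0$. Let $b^*(v)$ be the smallest minimizer in $[v,\bar w]$. As we show in the Appendix, $\sigma(v)$ is the highest score at which type $v$ can break even.

**Proposition 7 (Existence).** *In the symmetric model the CT has the following equilibrium. Type $v>0$ submits the price $b^*(v)$ and the score $E[\sigma(v')\mid v'\le v]$, where $v'$ is the highest of $N-1$ draws from $F$. Its revenue is $R^{CT}=E[\sigma(v_{2:N})]$. If $r$ attains the maximum in (11), then*

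$$
R^{OA}-R^{CT}\le r^2\,G(r)\,E[1/v_{2:N}]. \tag{16}
$$

The expectation in (16) is finite for $N\ge3$. The gap is then at most of the order of the probability that $N+1$ refuses the price $r$. It does not matter where the mass below $r$ is located.

We now return to the baseline model.

**Proposition 8 (Commission Tournament Revenue).** *Assume (5) and $\Pr[v_{2:N}>0]=1$. Along any sequence of information structures and equilibria of the CT, $\liminf_lR_l^{CT}\ge k$. If (8) holds, and in particular whenever $w_l$ converges to an atom above $\bar v$, then*

$$
\lim_{l\to\infty}R_l^{CT}=\lim_{l\to\infty}R_l^{OA}=k.
$$

This is the conclusion of AK with no condition on the drain, and with the same rules for every $l$. As the risk of being left with the object vanishes, a vanishing commission is enough to compensate for it. Competition finds that commission for the seller.

## 10. Populating Auctions with Informed Bidders

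If the seller does not know $k$, it is natural to doubt that $k$ is common knowledge among the weak bidders. More likely each has his own estimate of $w$, and some have none.

The TA does not cope well with information about $w$. Suppose that $w$ always exceeds $\bar v$ and that all weak bidders observe it. Then none of them can gain anything, bidding one's value is an equilibrium, and revenue is $E[v_{1:N}]$. In the CT, by contrast, it is an equilibrium for all of them to submit $(w,1)$.

We therefore drop independence and all assumptions on $G$. Let $(v_1,\dots,v_N,w)\in[0,\bar w]^{N+1}$ and the signals have any joint distribution in which each bidder knows his own value. Let $J$ be a set of weak bidders, unknown to the seller. Each $i\in J$ has a *forecast* $\hat w_i\in(0,\bar w]$, which is a function of his signal.

**Proposition 9 (Forecasts).** *Let $\eta\in(0,1)$, and suppose that with probability at least $1-\eta$,*

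$$
v_{1:N}\le w\qquad\text{and}\qquad(1-\eta)\,w\le\hat w_i\le w\quad\forall\,i\in J. \tag{17}
$$

*Fix $\delta\in(0,\bar w]$, and let $\zeta$ be the probability that fewer than two members of $J$ have a value of at least $\delta$. Then $R^{OA}\le E[w]+\bar w\eta$, and in every equilibrium of the CT,*

$$
R^{CT}\;\ge\;E[w]-\bar w\Big(\eta+2\sqrt{\zeta+(2+N\bar w/\delta)\,\eta}\,\Big). \tag{18}
$$

An accurate forecast can be shaded slightly so as to lie below $w$. So suppose that the forecast errors vanish in probability, that $N+1$ is the strongest bidder with probability tending to one, and that two members of $J$ almost surely have positive values. Taking $\delta=\sqrt\eta$ shows that the CT extracts the entire surplus in the limit. The distribution of $w$ need not concentrate, and the forecasts need not be common knowledge.

Two limitations should be noted. We bound revenue in all equilibria, but we establish existence only in the cases displayed above, not under every information structure. Also, when floor pricing fails and nobody can forecast $w$, the TA is not approximately optimal, and we do not claim that the CT is.

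## Appendix

We write $E[X;A]$ for $E[X\mathbf 1_A]$, and $Q_X$ for the left-continuous quantile function of $X$.

### A.1 The Proof of Proposition 1

Fix $c\in(0,k)$ and let $m=\min\{c,\theta\}$. For small $\epsilon>0$, the second term of (1) gives the points of $[0,c]$ within $\epsilon$ of $m$ a mass of at least $\epsilon\, l^{-1}e^{-l(\theta-m+\epsilon)^2}$. This exceeds by an exponential factor the mass that it gives to points of $[0,c]$ farther than $2\epsilon$ from $m$. Since $\theta-m<k-c$, it also exceeds by an exponential factor the mass of the first term on $[0,c]$. Hence $\Phi_l(c)\to\min\{c,\theta\}$.

Let $0<v<\theta$. Equilibrium payoffs are nonnegative, so $\Phi_l(b_l(v))\le v$. For any $c\in(v,\theta)$ we have $\Phi_l(c)\to c>v$, and so eventually $v<b_l(v)<c$. Thus $b_l(v)\to v$.

Let $v>\theta$. We adapt Step 2 of the proof of Proposition 6 in AK. Suppose that $b_l(v)\le c<k$ along a subsequence, and pick $v'\in(\theta,v)$. Then $v'<b_l(v')<b_l(v)\le c$, so both $\Phi_l(b_l(v'))$ and $\Phi_l(b_l(v))$ tend to $\theta$. Type $v'$ does not gain by bidding $b_l(v)$, and $G_l(b_l(v))\ge G_l(b_l(v'))>0$. Hence, for large $l$,

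$$
F(v')^{N-1}\big[v'-\Phi_l(b_l(v'))\big]\ge F(v)^{N-1}\big[v'-\Phi_l(b_l(v))\big].
$$

In the limit this gives $F(v')\ge F(v)$, a contradiction. So $\liminf_lb_l(v)\ge k$.

Revenue is $E[\min\{b_l(v_{1:N}),w_l\}]$, and (2) follows by bounded convergence. ∎

### A.2 The Proof of Proposition 2

**Lemma A.1.** *Let $Y$ and $Z$ be bounded nonnegative random variables such that*

$$
E[Z+Y;\,Y\le x]\le2x\Pr[Y\le x]\qquad\forall\,x\ge0. \tag{A.1}
$$

*Then $Q_Y(q)\ge\int_0^1Q_Z(qt^2)\,dt$ for all $q\in(0,1]$.*

*Proof.* Fix $q$, and let $x=Q_Y(q)$ and $q'=\Pr[Y\le x]\ge q$. We have $E[Y;Y\le x]=\int_0^{q'}Q_Y$ and $E[Z;Y\le x]\ge\int_0^{q'}Q_Z$. By (A.1), the average of the nondecreasing function $Q_Y+Q_Z$ over $(0,q')$ is at most $2x$. The same is then true over $(0,q)$, so

$$
2Q_Y(q)\ge\frac1q\int_0^q(Q_Y+Q_Z).
$$

Define

$$
Q(q)=\int_0^1Q_Z(qt^2)\,dt=\frac1{2\sqrt q}\int_0^q\frac{Q_Z(\tau)}{\sqrt\tau}\,d\tau .
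$$

By Fubini's theorem, $2Q(q)=\frac1q\int_0^q(Q+Q_Z)$. Subtracting, the finite number $M=\sup_q(Q-Q_Y)^+$ satisfies $2M\le M$. Hence $M=0$. ∎

The proof of the proposition has three steps. Let $Y=\Phi(B)$.

**Step 1.** *$Y\le v_I$ almost surely.*

Bidder $i$ can replace his bid by $0$ whenever $\Phi(b_i)>v_i$. By (3), this is a strict improvement unless the event $\{I=i,\ \Phi(b_i)>v_i\}$ is null.

**Step 2.** *Inequality (9) holds.*

Fix $c\in(0,\bar w)$ with $\Pr[B=c]=0$, and let $x=\Phi(c)$, so that $\{B\le c\}=\{Y\le x\}$. Let bidder $i$ deviate to $c$ whenever $v_i>x$ and $b_i<c$. If $B>c$, his payoff is unchanged. If $B<c$ and $v_i>x$, he becomes the finalist. Since the deviation is not profitable,

$$
G(c)\,E[(v_i-x)^+;\,Y\le x]\le E\big[G(B)(v_i-Y);\ I=i,\ v_i>x,\ Y\le x\big].
$$

By Step 1 we may replace $G(B)$ by $G(c)$ on the right. Dividing by $G(c)>0$, we obtain

$$
E[(v_i-x)^+;\,Y\le x]\le E\big[(v_i-x)^++x-Y;\ I=i,\ Y\le x\big]. \tag{A.2}
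$$

Now sum over $i$, and use $\sum_{i\ne I}(v_i-x)^+\ge v_{2:N}-x$. This gives (A.1), with $Z=v_{2:N}$, at all but countably many $x\in(0,E[w])$. Both sides of (A.1) are right-continuous, so it holds on $[0,E[w])$. For $x\ge E[w]\ge\bar v$ it holds because $Y,Z\le x$.

Apply Lemma A.1 and split the integral at $t=1/2$. This yields
$$Q_Y(q)\ge\tfrac12\,[\underline v+Q_Z(q/4)].$$
If $q=\Pr[Y\le x]>0$, then $Q_Y(q)\le x$, and so $Q_Z(q/4)\le2x-\underline v$. That is (9).

**Step 3.** *The equilibrium under complete information.*

Relabel the bidders so that $v_1\ge v_2\ge\dots\ge v_N$, and let $b_0=\Phi^{-1}(v_2)$. Bidder 1 bids $\max\{v_1,b_0\}$, and bidders $3,\dots,N$ bid $0$. Bidder 2 acts as follows.

- If $b_0\le v_1$, he bids $0$.
- If $b_0>v_1=v_2$, he bids $b_0$.
- If $b_0>v_1>v_2$, he randomizes on $[v_1,b_0]$ with distribution function $u(v_1,b_0)/u(v_1,b)$. This function is positive, continuous and increasing in $b$ on that interval, so there is no atom at $b_0$.

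Bidders other than 1 earn zero. To become the finalist they must bid at least $b_0$, which earns at most zero.

In the first case, bidder 1 attains the maximum of $u(v_1,\cdot)$. In the second, he is in the same position as bidder 2. In the third, bids below $v_1$ lose, bids in $[v_1,b_0]$ earn at most $u(v_1,b_0)$, and higher bids earn no more. ∎

### A.3 The Proof of Proposition 3

Fix a mechanism and an equilibrium. Let $\chi(w)$ and $\tau(w)$ be the interim allocation probability and payment of $N+1$. By voluntary participation, the weak bidders pay at most $\bar v(1-E[\chi])$ in total.

Since $w$ is independent of their signals, $\chi$ is nondecreasing and $\tau(w)\le w\chi(w)-\int_0^w\chi$ (Myerson, 1981). So $\chi$ is almost everywhere a mixture of functions $\mathbf 1\{w>r\}$ with $r\in[0,\bar w]$, and $\tau$ is at most the same mixture of the functions $r\mathbf 1\{w>r\}$. Hence $E[\tau-\bar v\chi]\le\max_r(r-\bar v)[1-G(r)]$, which gives (11).

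Posting any price $c<k$ to $N+1$ earns $c$ in the limit, so $\liminf_lR_l^{OA}\ge k$.

Suppose that (8) holds. Let $r_l$ attain the maximum in (11), and pass to a subsequence with $r_l\to r$. If $r\le k$, the bound (11) is at most $k$ in the limit. If $r>k$, then for each $r'\in(k,r)$,

$$
\limsup_l\,(r_l-\bar v)[1-G_l(r_l)]\le(r-\bar v)[1-G_\infty(r')]\le\frac{r-\bar v}{r'-\bar v}\,(k-\bar v).
$$

Letting $r'\uparrow r$ gives the same conclusion. Hence $R_l^{OA}\to k$.

Suppose that (8) fails. By right-continuity, it fails at a continuity point $r$ of $G_\infty$. So there is $\pi\in(0,\bar v)$ with
$$A\equiv r[1-G_\infty(r)]+\pi G_\infty(r)>k.$$
Ask each weak bidder whether he would buy at $\pi$. If someone would, offer the object to $N+1$ at $r$, and upon refusal sell it at $\pi$ to the first such bidder. Otherwise offer it to $N+1$ at some $c<k$.

Saying yes exactly when $v_i>\pi$ is weakly dominant. Revenue converges to $\rho A+(1-\rho)c$, where $\rho=\Pr[v_{1:N}>\pi]>0$. This exceeds $k$ when $c$ is close to $k$. ∎

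### A.4 The Proof of Proposition 4

**Step 1.** *For each $c'>k$ and all large $l$, revenue is almost surely at most $c'$ in every equilibrium. Hence part 1 holds.*

This is obvious if $c'\ge\bar w$. Otherwise take $c\in(\bar v,k)$. By (5), $G_l(c)\to0$ and $\liminf_lG_l(c')>0$. So, for large $l$,
$$\Phi_l(c')\ge c\,[1-G_l(c)/G_l(c')]>\bar v.$$
Proposition 2 then gives $B<c'$.

**Step 2.** *Rivalry implies that $\underline R_l\to k$.*

Fix $c\in(0,k)$ and let $x_l=\Phi_l(c)$. By (7), $\limsup_lx_l\le\underline v$. If $v_{2:N}$ has no atom at $\underline v$, it follows that
$$\Pr[v_{2:N}\le2x_l-\underline v]\to0.$$
If it has one, (7) forces $x_l<\underline v$ for large $l$, and this probability is then zero.

By (9), $\Pr[B\le c]\to0$ uniformly over information structures and equilibria. Revenue is at least $c\Pr[B>c][1-G_l(c)]$, which tends to $c$. Now let $c\uparrow k$ and use Step 1.

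**Step 3.** *The converse in part 2, and part 4.*

Suppose that $\Pr[B\le c]\ge\rho>0$ along a subsequence, for some $c<k$. By Step 1, revenue along it is eventually at most $\rho c+(1-\rho)c'$. This is less than $k$ when $c'>k$ is close to $k$.

If (7) fails, it fails at some $c\in(\bar v,k)$, because each $\Phi_l$ is increasing. In the complete information equilibrium of Proposition 2, $\Pr[B\le c]=\Pr[v_{2:N}\le\Phi_l(c)]$. Hence $\liminf_l\underline R_l<k$.

If (6) fails, then $\Phi_l(c)\ge x>0$ along a subsequence, for some $c<k$. By Proposition 2, every equilibrium along it has $\Pr[B\le c]\ge\Pr[v_{1:N}\le x]$. This is positive under the hypothesis of part 4, and part 4 follows.

**Step 4.** *Part 3 holds.*

We know that $\limsup_l\underline R_l\le k\le\liminf_lR_l^{OA}$. So the difference vanishes if and only if both sequences converge to $k$. Now apply part 2 and Proposition 3. ∎

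### A.5 The Proof of Proposition 5

**Step 1.** *Properties of a symmetric equilibrium.*

Let $y(v)=\Phi(b(v))$. By the envelope theorem, the payoff of type $v$ is

$$
U(v)=F(v)^{N-1}G(b(v))\,[v-y(v)]=\int_0^vF(t)^{N-1}G(b(t))\,dt.
$$

Hence, for $v>0$,

$$
v-y(v)=\int_0^v\Big[\frac{F(t)}{F(v)}\Big]^{N-1}\frac{G(b(t))}{G(b(v))}\,dt. \tag{A.3}
$$

The last ratio lies in $(0,1]$. Replacing it by $1$, integrating by parts, and using $t\ge F(t)/f_+$, we get

$$
v>y(v)\ge\frac{1}{F(v)^{N-1}}\int_0^vt\,d\big[F(t)^{N-1}\big]\ge\frac{N-1}{Nf_+}\,F(v). \tag{A.4}
$$

In particular $y(0)=y(0+)=0$. Also $y(v)<E[w]$, so $b(v)<\bar w$.

Thus $b(v)$ is the unique solution in $(v,\bar w)$ of $u(v,b)=U(v)/F(v)^{N-1}$. On that interval $\partial u/\partial b=(v-b)g(b)<0$. By the implicit function theorem $b(\cdot)$ is continuous for $v>0$. Then $U$ is continuously differentiable, and so is $b(\cdot)$.

We have $(\log U)'=1/(v-y)$. Since $\Phi'(b)=[b-\Phi(b)]\,g(b)/G(b)$, we also have $(\log G(b(v)))'=y'/(b-y)$. Differentiating the logarithm of the first expression for $U$ therefore gives

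$$
(N-1)\frac{f(v)}{F(v)}=y'(v)\Big[\frac1{v-y(v)}-\frac1{b(v)-y(v)}\Big]. \tag{A.5}
$$

**Step 2.** *The bounds (12) hold.*

Let $c\in(0,\bar w)$. We have $B\le c$ if and only if $y(v_{1:N})\le\Phi(c)$. By (A.4),

$$
F(\Phi(c))^N\le\Pr[B\le c]\le\min\Big\{1,\frac{Nf_+\Phi(c)}{N-1}\Big\}^N\le C^NF(\Phi(c))^N.
$$

The last inequality uses $F(x)\ge f_-x$ for $x\le\bar v$, and $F(x)=1$ for larger $x$. Now substitute in (4).

**Step 3.** *The constants are sharp.*

Take the sequence (1) with $\theta>0$. By Proposition 1 and its proof, $E[w_l]-R_l^{TA}$ and $L_l$ both converge to $\int_0^kF(\min\{c,\theta\})^Ndc>0$. So the constant $1$ cannot be raised.

Now let $F$ be uniform and $\bar v<k<\bar w$. For large $l$, let $G_l(c)=\log(1+lc)/l$ on $[0,k-1/l]$. Extend its density smoothly and positively so that $G_l(k+1/l)\ge1-1/l$. On $(0,k-1/l]$,

$$
\Phi_l(c)=\frac{c}{\log(1+lc)}-\frac1l\le\frac{k}{\log(lk)}.
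$$

So $\Phi_l(c)\log l\to c$ for each $c\in(0,k)$. The interval $[k-1/l,\bar w]$ contributes $O(1/l)$ to $L_l$. By bounded convergence,
$$(\log l)^NL_l\to\int_0^k(c/\bar v)^Ndc.$$

Fix $c\in(0,k)$. By (A.4) and continuity, for large $l$ some type $v_l>\Phi_l(c)$ bids exactly $c$. By (A.3),

$$
1-\frac{\Phi_l(c)}{v_l}=\int_0^1\tau^{N-1}\,\frac{G_l(b_l(\tau v_l))}{G_l(c)}\,d\tau .
$$

Overbidding gives $b_l(\tau v_l)>\tau\Phi_l(c)$. So the ratio in the integral lies between $\log(1+l\tau\Phi_l(c))/\log(1+lc)$ and $1$, and it tends to $1$ for each $\tau>0$.

Hence $v_l/\Phi_l(c)\to N/(N-1)=C$. Since $\Pr[B\le c]=(v_l/\bar v)^N$, we obtain $(\log l)^N\Pr[B\le c]\to C^N(c/\bar v)^N$. By (4) and Fatou's lemma, $\liminf_l\,(E[w_l]-R_l^{TA})/L_l\ge C^N$. ∎

### A.6 The Proof of Proposition 6

**Step 1.** *At most one function satisfies (a)–(c).*

Let $\nu_1$ and $\nu_2$ be two such functions. By (a) they agree at $0$ and at $\bar v$. Suppose that $\nu_1>\nu_2$ on a maximal open interval with left endpoint $y_0$, and write $z_j=(N-1)\log F(\nu_j)$.

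On this interval $\beta\ge\nu_1>\nu_2\ge y$ and $\nu_2<\bar v$. By (b) and (c), $z_2'$ equals the right side of (13) almost everywhere. Since $z_2$ is nondecreasing, its increments are at least the integrals of $z_2'$.

The function $z_1$ is locally absolutely continuous on the interval, and $z_1'$ is at most the right side of (13) evaluated at $\nu_1$. Indeed, where $\nu_1=\bar v$ the derivative is zero and that right side is nonnegative. So for $y'<y''$ in the interval,

$$
(z_1-z_2)(y')\ge(z_1-z_2)(y'')+\int_{y'}^{y''}\frac{\nu_1-\nu_2}{(\nu_1-y)(\nu_2-y)}\,dy. \tag{A.6}
$$

Thus $z_1-z_2$ is positive and nonincreasing. This rules out $y_0>0$, since $z_1=z_2$ at such a point.

If $y_0=0$, then $F(\nu_1)\ge(1+\epsilon)F(\nu_2)$ near $0$ for some $\epsilon>0$. Hence $\nu_1-\nu_2\ge\epsilon f_-y/f_+$. Since $\nu_j\le Cy$, the integrand in (A.6) is at least a positive multiple of $1/y$. So $z_1-z_2\to\infty$ as $y\downarrow0$. This is impossible, because (a) gives $F(\nu_1)/F(\nu_2)\le Cf_+/f_-$.

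**Step 2.** *The equilibria converge to a function that satisfies (a)–(c).*

Let $\nu_l$ be the inverse of $y_l=\Phi_l\circ b_l$, extended by $\bar v$ to the right of $y_l(\bar v)$. Let $\beta_l=\Phi_l^{-1}$. By Step 1 of Section A.4, $\limsup_l\beta_l(\bar v)\le k$. By the usual convergence of inverses of monotone functions, $\beta_l\to\beta$ at every continuity point of $\beta$ in $(0,\bar v)$.

By (A.4) and overbidding, $\nu_l$ satisfies (a) with $\beta_l$ in place of $\beta$. By (A.5), it satisfies (13) with $\beta_l$ as long as $0<\nu_l<\bar v$. Write $d_l=\nu_l-y$ and $e_l=\beta_l-y\ge d_l$. While $0<\nu_l<\bar v$,

$$
\tfrac12\,(d_l^2)'=\frac{F(\nu_l)}{(N-1)f(\nu_l)}\Big(1-\frac{d_l}{e_l}\Big)-d_l. \tag{A.7}
$$

Afterwards $\tfrac12(d_l^2)'=-d_l$. So the functions $d_l^2$ are uniformly Lipschitz on $[0,\bar v]$. By the Arzelà–Ascoli theorem, every subsequence of $\nu_l$ has a further subsequence that converges uniformly to some continuous nondecreasing $\nu$.

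Property (a) passes to the limit, because $\nu$ is continuous and $\beta$ is right-continuous. On compact intervals where $y<\nu<\bar v$, both $d_l$ and $e_l$ are eventually bounded away from zero. So (c) follows from the integral form of (13) by bounded convergence.

For (b), let $y\in(0,\bar v)$ be a continuity point of $\beta$ with $\beta(y)>y$. There is $\epsilon\in(0,y)$ such that $e_l\ge\epsilon$ on $[y-\epsilon,y]$ for large $l$. By (A.7), there is then $\gamma>0$, independent of $l$, with the following property: at any point of this interval, $d_l\le\gamma$ implies $\nu_l<\bar v$ and $(d_l^2)'\ge\gamma$. Hence $d_l(y)^2\ge\min\{\gamma^2,\gamma\epsilon\}$, and so $\nu(y)>y$.

By Step 1, the whole sequence $\nu_l$ converges uniformly to $\nu$.

**Step 3.** *Formula (14) holds.*

We have

$$
R_l^{TA}=\int_0^{\bar w}\big[1-F(\nu_l(\Phi_l(c)))^N\big]\,[1-G_l(c)]\,dc.
$$

For almost every $c<k$, the integrand tends to $1-F(\nu(\Psi(c)))^N$. For $c>k$ it is eventually zero, by Step 1 of Section A.4. Bounded convergence completes the proof. ∎

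### A.7 The Proof of Proposition 7

We first record some properties of $\sigma$. They hold throughout the baseline model.

For $b\le v$, and for $b\ge\bar w$, we have $h(v,b)\ge1/v=h(v,v)$. So the minimum in (15) is attained in $[v,\bar w]$. Since $1/b^*(v)\le h(v,b^*(v))\le1/v$, we get
$$v\le\sigma(v)\le b^*(v)\le\bar w.$$

The function $\sigma$ is continuous for $v>0$ by the maximum theorem. It is strictly increasing because $G(b^*(v))>0$. For any $\epsilon\in(0,\bar w)$ we have $h(v,b)\ge\min\{[1-G(\epsilon)]/\epsilon,\ G(\epsilon)/v\}$, which shows that $\sigma(0+)=0$.

A finalist with value $v>0$ who submitted $(b,p)$, with score $s=pb$, expects

$$
(1-p)v+pG(b)(v-b)=v\,[1-s\,h(v,b)]\le\frac{v}{\sigma(v)}\,[\sigma(v)-s]. \tag{A.8}
$$

Equality holds at $b=b^*(v)$. This price is compatible with any score $s\le\sigma(v)$, since then $s/b^*(v)\le1$.

Up to the positive factor $v/\sigma(v)$, the right side of (A.8) is the winner's payoff in an FA with values $\sigma(v_i)$. In the symmetric model these values are i.i.d. and atomless. The proposed scores are the standard equilibrium of that FA, and they never exceed $\sigma(v)$. So the proposed strategies attain the bound in (A.8), and no deviation does better. Type $0$ optimally sets $p=0$. By revenue equivalence, $E[S]=E[\sigma(v_{2:N})]$.

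Finally, (11) gives $R^{OA}\le r$, while

$$
\sigma(v)\ge\frac1{1/r+G(r)/v}\ge r-\frac{r^2G(r)}{v}.
$$

Taking expectations at $v=v_{2:N}$ gives (16). ∎

### A.8 The Proof of Proposition 8

Fix $l$ and an equilibrium, and take $x\in(0,\bar w)$ with $\Pr[S=x]=0$. Let bidder $i$ deviate to the price $b^*(v_i)$ and the score $x$ whenever $\sigma(v_i)>x$ and $s_i<x$.

Conditional on his signal, his expected gain is not positive. This remains true after multiplying the gain by $\sigma(v_i)/v_i$, which he knows and which is bounded on $\{\sigma(v_i)>x\}$. By (A.8),

$$
E\big[(\sigma(v_i)-x)^+;\,S\le x\big]\le E\big[(\sigma(v_i)-x)^++x-S;\ I=i,\ S\le x\big].
$$

This is (A.2) with $\sigma(v_i)$ in place of $v_i$. Summing over $i$ as before gives (A.1) for $Y=\min\{S,\bar w\}$ and $Z=\sigma(v_{2:N})$. For $x\ge\bar w$, (A.1) is trivial.

Let $a$ be the quantile function of $v_{2:N}$, which is positive on $(0,1]$ by assumption. Lemma A.1 yields

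$$
R_l^{CT}\ge\int_0^1\!\!\int_0^1\sigma_l\big(a(qt^2)\big)\,dt\,dq.
$$

For $v>0$ and $c\in(0,k)$, we have $\sigma_l(v)\ge[1/c+G_l(c)/v]^{-1}\to c$. By Fatou's lemma, $\liminf_lR_l^{CT}\ge k$.

Under (8), Proposition 3 gives $R_l^{CT}\le R_l^{OA}\to k$. ∎

### A.9 The Proof of Proposition 9

No mechanism with voluntary participation raises more than $E[\max\{w,v_{1:N}\}]\le E[w]+\bar w\eta$.

Fix an equilibrium of the CT and let $\Gamma$ be the event (17). On $\Gamma$ we have $w>0$, and we set $X=S/w$. Write $K(t)=\Pr[\Gamma,\,X<t]$.

**Step 1.** *A family of deviations.*

Fix $\lambda\in(0,1)$. Let $i\in J$ deviate to $(b,p)=(\hat w_i,\lambda)$ whenever $v_i\ge\delta$ and $s_i<\lambda\hat w_i$. We consider each such deviation separately, against the equilibrium play of the others.

Let $D_i$ be the resulting change in his payoff, averaged over the commission lottery and divided by $v_i$. Set $D_i=0$ when he does not deviate. Since he knows $v_i$, equilibrium requires $E[D_i]\le0$.

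Measured in these units, a payoff is at most $1$, and a deviator's new payoff is at least $1-\bar w/\delta$. So $D_i\ge-\bar w/\delta$ always.

**Step 2.** *On $\Gamma$ the deviations are collectively attractive.*

On $\Gamma$, bidder $N+1$ accepts the price $\hat w_i$. So a deviator who becomes the finalist gets $1-\lambda$, and $D_i\ge0$ for $i\ne I$.

Now consider $I$, and suppose that he deviates. Let $b$ be his equilibrium price. His equilibrium payoff is $1-S/b$ if $b\le w$, and $1-S/v_I$ otherwise. In both cases it is at most $1-X$. After deviating he is still the finalist, so his gain is at least $(1-\lambda)-(1-X)$. Hence, whether or not he deviates, the finalist's term in $\sum_{i\in J}D_i$ is at least $-(\lambda-X)^+$.

Suppose in addition that $X<\lambda(1-\eta)$ and that two members of $J$ have values of at least $\delta$. One of them, say $i$, is not the finalist. Since $S<\lambda\hat w_i$, he deviates and becomes the finalist, so $D_i=1-\lambda$.

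Summing over $J$ and taking expectations, we obtain

$$
(1-\lambda)\big[K(\lambda(1-\eta))-\zeta\big]\le\int_0^\lambda K+\frac{N\bar w\eta}{\delta}. \tag{A.9}
$$

**Step 3.** *The revenue bound.*

Let $\epsilon=\zeta+(2+N\bar w/\delta)\eta$. We may assume that $\epsilon<1$, since otherwise (18) is trivial.

Put $t=\lambda(1-\eta)$ in (A.9). Since $\lambda-t\le\eta$ and $K\le1$, we get

$$
(1-t)K(t)\le\int_0^tK+\epsilon
$$

for $t\in(0,1-\eta)$. For $t\in[1-\eta,1)$ the same inequality holds because $\eta\le\epsilon$.

Hence $(1-t)\int_0^tK$ has derivative at most $\epsilon$ almost everywhere, and so $\int_0^tK\le\epsilon/(1-t)$. Choosing $1-t=\sqrt\epsilon$ gives $\int_0^1K\le2\sqrt\epsilon$. Finally,

$$
E[w]-R^{CT}\le E[(w-S)^+]\le\bar w\Big(\eta+E[(1-X)^+;\Gamma]\Big)=\bar w\Big(\eta+\int_0^1K\Big),
$$

and (18) follows. ∎
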